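\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fair Submodular Flows with a Nearly Linear Number\\
of Submodular Minimizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota proved that the decreasingly minimal (dec-min) integral
submodular flows are the integral elements of a face intersected with a
narrow box. On a digraph with $n$ nodes and $m$ specified edges, their
algorithm finds this description with $O(m^2)$ submodular function
minimizations and up to $m$ minimum cost submodular flow computations.
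We show that the face and the box are determined by at most $n-1$ cuts, each
labelled by an integer. As our main result, we compute these cuts and a
dec-min flow by a strongly polynomial algorithm that performs
$O(n\log^3(n+m))$ minimizations in expectation. The same bound holds for
fractional dec-min flows, for which Frank and Murota asked for an algorithm.
The bound is optimal up to the logarithmic factors, since $n-2$
minimizations may be necessary.
\end{abstract}

\section{Introduction}

Let $Q$ be an integral submodular flow polyhedron on a digraph $D=(V,A)$, and
let $F\subseteq A$. Following \cite{FMsub}, we use the term {\bf base-flow}
for submodular flow. To compare two vectors, sort their components on $F$ in
decreasing order and compare the resulting sequences lexicographically. A
smallest element of a set in this comparison is called {\bf $F$-dec-min}. We
speak of {\bf integral} $F$-dec-min elements when the set is $Q\cap\ZZ^A$,
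and of {\bf fractional} ones when it is $Q$. Throughout, $n:=|V|\ge2$ and
$m:=|F|\ge1$.

Fractional dec-min elements were studied by Megiddo \cite{Meg} for the source
edges of a network and by Fujishige \cite{Fuj80} for base-polyhedra. Frank
and Murota developed the integral theory for base-polyhedra \cite{FMbase},
network flows \cite{FMnet} and base-flows \cite{FMsub}. The main theorem of
\cite{FMsub} states that the integral $F$-dec-min elements of $Q$ are the
integral elements of a face of $Q$ intersected with a box of width at most
one on $F$. Murota and Tamura \cite{MT25} extended this description to
integrally convex sets.

The face and the box are constructed in \cite{FMsub} in up to $m$ phases.
Each phase solves a base-flow problem with $(0,1)$-valued costs, and uses
$O(m)$ submodular function minimizations to find the next largest component.
For a base-polyhedron, in contrast, the decomposition algorithm of Fujishige
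\cite{Fuj80} finds the fractional dec-min element with $O(n)$ minimizations.
In the present work we show that, apart from logarithmic factors, this number
suffices for all base-flows, integral as well as fractional.

\subsection{Main results}

We keep the hypotheses of \cite[Theorem~1.1]{FMsub}. The digraph is loopless.
The bounds $f:A\to\ZZ\cup\{-\infty\}$ and $g:A\to\ZZ\cup\{+\infty\}$ satisfy
$f\le g$ and are finite on $F$. The set $B\subseteq\RR^V$ is an integral
base-polyhedron whose elements have component sum zero, and
\[
 Q=Q(f,g;B):=\{x\in\RR^A:\ f\le x\le g,\ \psi_x\in B\}
\]
is non-empty. Here $\psi_x(v)$ is the net in-flow of $x$ at $v$.

Let $M:=2n+m$. Put $w_e(\lambda):=M^\lambda$ for $e\in F$ and
$w_e(\lambda):=0$ for $e\in A-F$. For $\pi:V\to\RR$ write
$\Delta\pi(uv):=\pi(v)-\pi(u)$. A vector $x$ with $f\le x\le g$
{\bf fits} $\pi$ if, for every edge $e$,
\begin{equation}\label{fit}
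\begin{aligned}
 x(e)>f(e)&\ \Longrightarrow\ \Delta\pi(e)\ge w_e(x(e)),\\
 x(e)<g(e)&\ \Longrightarrow\ \Delta\pi(e)\le w_e(x(e)+1).
\end{aligned}
\end{equation}
The integral vectors that fit $\pi$ are the integral elements of an integral
box $T_\pi$, which may be empty. Since $w_e$ is strictly increasing for
$e\in F$, this box has width at most one on $F$. Let $B_\pi$ be the face of
$B$ on which $\pi y$ is minimum, and let
$Q_\pi:=\{x\in T_\pi:\psi_x\in B_\pi\}$. Our first result refines the theorem
of Frank and Murota.

\begin{theorem}\label{MAIN}
If $Q_\pi$ is non-empty, then its integral elements are precisely the integral
$F$-dec-min elements of $Q$. There are $r\le n-1$ subsets $S_1,\dots,S_r$ of
$V$ and integers $\lambda_1,\dots,\lambda_r$ such that $Q_\pi$ is non-empty
for
\[
 \pi=\sum_{i=1}^r M^{\lambda_i}\chi_{S_i}.
\]
The bound $n-1$ is best possible.
\end{theorem}

Exponential costs and vector-valued potentials for dec-min network flows
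already appear in \cite{FMnet}. What we need from Theorem~\ref{MAIN} is the
bound on $r$, together with a proof that produces the sets at a constant
number of minimizations each, once their labels are known.

Our main result concerns the number of minimizations. In a {\bf call} we
specify a face of $B$, with supermodular function $p'$, and a known submodular
function $q$ on $V$. We receive a minimizer $Z$ of $q-p'$ and the value
$p'(Z)$. All the functions $q$ used below come from cut functions of digraphs.

\begin{theorem}\label{ALG}
There is a randomized algorithm that computes the sets $S_i$ and the integers
$\lambda_i$ of Theorem~{\rm\ref{MAIN}}, an integral $F$-dec-min element of
$Q$, and a fractional $F$-dec-min element of $Q$, with
\[
 O(n\log^3(n+m))
\]
calls in expectation. It has no other access to $B$. For every outcome of its
random choices, it is correct and strongly polynomial.
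\end{theorem}

\begin{theorem}\label{LOW}
For every $n$, an algorithm that accesses $B$ only through calls and always
finds an (integral or fractional) $F$-dec-min element makes, on some instance,
at least $n-2$ calls in expectation.
\end{theorem}

The fractional part of Theorem~\ref{ALG} settles the problem posed at the end
of \cite{FMsub}. As in that paper, a cheapest integral $F$-dec-min element is
obtained by one minimum cost base-flow computation on $Q_\pi$.

For comparison, the bound of \cite{FMsub} for finding the largest component
alone is $O(m)$ calls. J\"uttner and Szab\'o \cite{JS} use $O(m^2)$ calls to
minimize the difference between the largest and the smallest component. For a
single line search in a submodular polyhedron, Newton's method takes $O(n^2)$
calls \cite{GGJ}; see \cite{GZ} for a recent weakly polynomial method.

Any algorithm for submodular function minimization can serve the calls. For
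finite-valued functions, that of Ene and Nguyen \cite{EN} takes $O(n^2\log n)$
evaluations. (An evaluation of $p'$ amounts to $O(n)$ evaluations of the
function defining $B$. Proper faces occur only in the integral problem.) We do
not know whether the randomization or the logarithmic factors in
Theorem~\ref{ALG} can be removed.

Theorem~\ref{MAIN} is proved in Sections \ref{onelevel} and \ref{descr}.
Section~\ref{frac} solves the fractional problem by at most $n-1$ successive
splits of $V$, and shows that its solution nearly determines the labels
$\lambda_i$. The core of the paper is Section~\ref{search}, where the work of
locating the splits is charged to their smaller sides.
Theorems \ref{ALG} and \ref{LOW} are proved in Section~\ref{final}.

\subsection{Basic notions and notation}

We write $\widetilde y(Z):=\sum_{v\in Z}y(v)$. The sums of $x$ over the edges
entering and leaving $Z$ are $\varrho_x(Z)$ and $\delta_x(Z)$, so that
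$\widetilde\psi_x=\varrho_x-\delta_x$. Let $p:2^V\to\ZZ\cup\{-\infty\}$ be the
supermodular function with $p(\emptyset)=p(V)=0$ and
\[
 B=\{y:\ \widetilde y(V)=0,\ \widetilde y\ge p\}.
\]
The submodular function $s:=\varrho_g-\delta_f-p$ is the {\bf slack} of
$Q(f,g;B)$. A set $Z$ is {\bf violated} if $s(Z)<0$.

\begin{theorem}[Edmonds and Giles \cite{EG}, Frank \cite{Fra}]\label{feas}
For real bounds $f\le g$, the polyhedron $Q(f,g;B)$ is non-empty if and only
if $s\ge0$. If it is non-empty and the bounds are integral, then it has an
integral element.
\end{theorem}

Thus one call tests non-emptiness. For $x\in Q$ we have
\begin{equation}\label{slack}
 s(Z)=[\widetilde\psi_x(Z)-p(Z)]+\varrho_{g-x}(Z)+\delta_{x-f}(Z),
\end{equation}
where all three terms are non-negative.

The following facts can be found in \cite{FujBook}. An element $y$ of $B$
lies in $B_\pi$ if and only if $\widetilde y(C)=p(C)$ for every upper level set
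$C=\{v:\pi(v)\ge c\}$. In particular, $B_\pi$ depends only on how $\pi$ orders
the nodes. For $\sigma\in\ZZ^V$,
\[
 \hat p(\sigma):=\inf_{y\in B}\sigma y=\sum_{i\in\ZZ}p(\{v:\sigma(v)\ge i\}).
\]
The function $\hat p$ is supermodular on the lattice $\ZZ^V$ and is invariant
under adding a constant to $\sigma$. When $\hat p(\sigma)$ is finite,
$B_\sigma$ is an integral base-polyhedron whose supermodular function is
$Z\mapsto\hat p(\sigma+\chi_Z)-\hat p(\sigma)$.

For $e\in F$ and $t\in\RR$, put
\[
 g^t(e):=\max\{f(e),\min\{g(e),t\}\},
\]
and let $f_0:=\min\{f(e):e\in F\}$. Note that $g^{f_0}=f$ on $F$.

\section{$L$-upper-minimal base-flows and short chains}\label{onelevel}

Let $L$ be a set of edges with $-\infty<f(e)<g(e)<+\infty$ for $e\in L$. For
$\sigma\in\ZZ^V$ define bounds $(f_\sigma(e),g_\sigma(e))$ by the following
table, in which $d=\Delta\sigma(e)$ and the argument $e$ is omitted.
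\[
\begin{array}{c|cccc}
 & d<0 & d=0 & d=1 & d\ge2\\ \hline
 e\in L & (f,f) & (f,g-1) & (g-1,g) & (g,g)\\
 e\notin L & (f,f) & (f,g) & (g,g) & (g,g)
\end{array}
\]
Put $Q^\sigma:=Q(f_\sigma,g_\sigma;B_\sigma)$. These polyhedra are used in
\cite{FMsub} to describe the base-flows with the fewest edges of $L$ at their
upper bound. We need some control of the range of $\sigma$.

\begin{lemma}\label{chain}
Suppose that $Q$ is non-empty and $Q^0$ is empty. There are an integer
$\ell\ge1$ and a function $\sigma:V\to\{0,\dots,\ell\}$ such that $Q^\sigma$ is
non-empty and, for each $i=1,\dots,\ell$, some edge $uv\in L$ has
$\sigma(u)=i-1$ and $\sigma(v)=i$. Such a function can be found with $\ell+1$
calls.
\end{lemma}

\begin{proof}
For an integer $d$, let $h_e(d)$ be $dg(e)$ if $d>0$, zero if $d=0$, and
$df(e)$ if $d<0$, except that we subtract $1$ when $e\in L$ and $d>0$. Each
$h_e$ is convex on $\ZZ$. Hence
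\[
 H(\sigma):=\sum_{e\in A}h_e(\Delta\sigma(e))-\hat p(\sigma)
\]
is submodular on $\ZZ^V$ and invariant under adding constants. For $x\in Q$ we
have $H(\sigma)\ge\sigma\psi_x-|L|-\hat p(\sigma)\ge-|L|$. Since its finite
values are integers, $H$ has a minimizer.

Suppose that $H(\sigma)$ is finite. For $d=\Delta\sigma(e)$ the table gives
$h_e(d+1)-h_e(d)=g_\sigma(e)$ and $h_e(d)-h_e(d-1)=f_\sigma(e)$. Therefore
\[
 Z\mapsto H(\sigma+\chi_Z)-H(\sigma)\quad\text{is the slack of }Q^\sigma .
\]
Start with $\sigma=0$. As long as $Q^\sigma$ is empty, replace $\sigma$ by
$\sigma+\chi_Z$, where $Z$ minimizes this slack. This is steepest descent for
an L-convex function, and the next claim is the argument of Kolmogorov and
Shioura \cite{KS}.

\begin{claim}\label{descent}
Let $Z$ minimize $H(\sigma+\chi_Z)$ and put $\sigma':=\sigma+\chi_Z$. If $H$
has a minimizer between $\sigma$ and $\sigma+j$, where $j\ge1$, then it has one
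between $\sigma'$ and $\sigma'+j-1$.
\end{claim}

\begin{proof}
Let $\omega$ be the given minimizer. The vector $\omega\wedge\sigma'$ has the
form $\sigma+\chi_Y$, so $H(\omega\wedge\sigma')\ge H(\sigma')$. By
submodularity, $\omega':=\omega\vee\sigma'$ is a minimizer. Let
$\sigma'':=\sigma'+j-1$. The vector $\omega'\vee\sigma''$ has the form
$\sigma+(j-1)+\chi_Y$, so $H(\omega'\vee\sigma'')\ge H(\sigma'')$. Hence
$\omega'\wedge\sigma''$ is a minimizer, as required.
\end{proof}

Let $\ell$ be the least value of $\max\omega-\min\omega$ over the minimizers
$\omega$ of $H$. As $Q^0$ is empty, $\ell\ge1$. By the claim, the descent stops
after at most $\ell$ steps. At the final $\sigma$ the choice $Z=\emptyset$ is
optimal, so repeated use of the claim shows that $\sigma$ is a minimizer.
Since $0\le\sigma\le\ell$, we get $\min\sigma=0$ and $\max\sigma=\ell$.

Fix $i\in\{1,\dots,\ell\}$ and let $C:=\{v:\sigma(v)\ge i\}$. If no edge
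$uv\in L$ has $\sigma(u)=i-1$ and $\sigma(v)=i$, then
\[
 H(\sigma)-H(\sigma-\chi_C)=\varrho_g(C)-\delta_f(C)-p(C)\ge0 .
\]
Thus $\sigma-\chi_C$ is a minimizer, contradicting the choice of $\ell$.
\end{proof}

\section{Description of $F$-dec-min base-flows}\label{descr}

We construct integers $\beta_1>\beta_2>\cdots$ and functions
$\sigma_1,\sigma_2,\dots$ in phases. After phase $k$, the set of
{\bf active} edges is
\[
 F_k:=\{e\in F:\ \Delta\sigma_j(e)=0\ \text{ for all } j\le k\}.
\]
We maintain a face of $B$ and bounds on the edges in $A-F_k$. Initially these
are $B$ and the original bounds. Let $Q_k[t]$ be the base-flow polyhedron
defined by these data and by the bounds $(f,g^t)$ on $F_k$. It grows with $t$.
We shall ensure that $Q_k[\beta_k-1]$ is non-empty for $k\ge1$.

If $Q_{k-1}[f_0]$ is non-empty, we stop. Otherwise, phase $k$ takes the least
integer $\beta_k$ for which $Q_{k-1}[\beta_k]$ is non-empty. It applies
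Lemma~\ref{chain} to this polyhedron and to
\[
 L:=\{e\in F_{k-1}:\ f(e)<\beta_k\le g(e)\}.
\]
The lemma applies because its $Q^0$ is $Q_{k-1}[\beta_k-1]$. Let $\sigma_k$ and
$\ell_k$ be the result. We adopt the new face, and the new bounds on $A-F_k$.
Then the non-empty polyhedron $Q^{\sigma_k}$ of the lemma is $Q_k[\beta_k-1]$.

Each component of $(V,F_k)$ lies in a set on which $\sigma_k$ is constant. The
$\ell_k$ edges provided by the lemma join consecutive such sets, so they form
a forest after $F_k$ is contracted. They belong to $F_{k-1}$. Hence
$(V,F_k)$ has at least $\ell_k$ more components than $(V,F_{k-1})$. The
procedure therefore stops after some number $h$ of phases, and
\begin{equation}\label{total}
 \ell_1+\dots+\ell_h\le n-1 .
\end{equation}
Put $\pi:=\sum_k M^{\beta_k}\sigma_k$.

\begin{claim}\label{same}
The final polyhedron $Q_h[f_0]$ is $Q_\pi$.
\end{claim}

\begin{proof}
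By \eqref{total}, the terms with index greater than $k$ contribute less than
$M^{\beta_k}/2$ in absolute value to any difference $\pi(v)-\pi(u)$. So $\pi$
orders the nodes lexicographically by $(\sigma_1,\dots,\sigma_h)$. The same is
true of $\sum_k\eta^k\sigma_k$ for small $\eta>0$, which defines the final
face. Thus that face is $B_\pi$.

An edge outside $F$ ends with bounds $(g,g)$, $(f,f)$ or $(f,g)$ according as
$\Delta\pi(e)$ is positive, negative or zero. An edge of $F$ with
$\Delta\pi(e)\le0$ ends with $(f,f)$. Finally, let $e\in F$ have
$\Delta\pi(e)>0$, and let $k$ be the first index with $\Delta\sigma_k(e)\ne0$.
Then $M^{\beta_k-1}<\Delta\pi(e)<M^{\beta_k+1}$. By the table, the phases
leave for $e$ the value $g^{\beta_k}(e)$ if $\Delta\pi(e)>M^{\beta_k}$, the
value $g^{\beta_k-1}(e)$ if $\Delta\pi(e)<M^{\beta_k}$, and both values in the
case of equality. In every case these are the integers allowed by \eqref{fit}.
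\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $\varphi_e(\lambda):=M^{\lambda+1}/(M-1)$ for $e\in F$ and $\varphi_e:=0$
otherwise, so that $\varphi_e(\lambda)-\varphi_e(\lambda-1)=w_e(\lambda)$.
Since $M>m$, the integral $F$-dec-min elements are the integral minimizers of
$\sum_e\varphi_e(z(e))$ over $Q$. For any $\pi$,
\[
 \sum_e\varphi_e(z(e))
 =\sum_e\bigl[\varphi_e(z(e))-\Delta\pi(e)z(e)\bigr]+\pi\psi_z .
\]
By convexity, $z(e)$ minimizes its bracket over the integers in $[f(e),g(e)]$
exactly when \eqref{fit} holds for $e$. The last term is minimum over $B$
exactly when $\psi_z\in B_\pi$. If $Q_\pi$ is non-empty, then it has an
integral element, and this element minimizes all the terms at once. The first
statement follows.

For the second statement, take the sets $\{v:\sigma_k(v)\ge i\}$ for
$1\le i\le\ell_k$, with label $\beta_k$, and use \eqref{total} and
Claim~\ref{same}.

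For the last one, join a root to each of the nodes $v_1,\dots,v_{n-1}$ by two
parallel edges with bounds $(0,n)$. Let $F=A$, and let $B$ consist of the
single vector $y$ with $y(v_i)=2i-1$. An edge entering $v_i$ takes both values
$i-1$ and $i$ in dec-min flows, which forces $\Delta\pi(e)=M^i$. If $r<n$, then
the digits of $\Delta\pi(e)$ in base $M$ are less than $M/2$ in absolute
value, and such a representation is unique. So each of $1,\dots,n-1$ occurs
as a label.
\end{proof}

\begin{remark}\label{calls}
Apart from finding the numbers $\beta_k$, the construction takes
$\sum_k(\ell_k+1)\le2(n-1)$ calls. Binary search therefore gives a
deterministic algorithm with $O(n\log(U+2))$ calls, where
$U:=\max_{e\in F}g(e)-f_0$. The next two sections remove the dependence on $U$.
They rely on the fact that every $\beta_k$ is a component on $F$ of every
integral $F$-dec-min element. Indeed, such an element lies in
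$Q_{k-1}[\beta_k]$ but not in the empty $Q_{k-1}[\beta_k-1]$.
\end{remark}

\section{Fractional dec-min elements}\label{frac}

\subsection{Lowering the upper bounds}\label{lowering}

We use the familiar scheme of lowering all upper bounds together until a cut
becomes tight. We maintain a chain ${\cal C}$ of subsets of $V$, initially
$\{\emptyset,V\}$. The differences of consecutive members are the
{\bf classes}. In this section and the next, an edge of $F$ is {\bf active} if
its ends lie in the same class, and {\bf frozen} otherwise. Each frozen edge
has a fixed upper bound. Let $P[t]$ arise from $Q$ by using these bounds on
the frozen edges and $g^t$ on the active ones, and let $s_t$ be the slack of
$P[t]$. Every member of ${\cal C}$ will have slack zero for all $t$. Put
$\gamma_0:=\max_{e\in F}g(e)$.

If $P[f_0]$ is non-empty, we stop. Otherwise phase $k$ takes the least real
number $\gamma_k$ for which $P[\gamma_k]$ is non-empty. We have
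$\gamma_k\le\gamma_{k-1}$. Some set $Z$ is violated at levels arbitrarily close
below $\gamma_k$. Thus $s_{\gamma_k}(Z)=0$, and $Z$ is entered by an active
edge $uv$ with $f(uv)<\gamma_k\le g(uv)$. Let $C\subset C'$ be the consecutive
members of ${\cal C}$ with $u,v\in C'-C$. Since $s_{\gamma_k}$ is non-negative
and submodular, the set
\[
 Z_k:=(Z\cap C')\cup C
\]
has slack zero. We add $Z_k$ to ${\cal C}$ and give each newly frozen edge $e$
the upper bound $g^{\gamma_k}(e)$. This does not change $P[\gamma_k]$.

Each phase splits a class, so there are at most $n-1$ phases. From now on $x$
denotes an element of the final polyhedron $P[f_0]$. It belongs to every
earlier $P[\gamma_k]$. By \eqref{slack}, $\widetilde\psi_x(Z_k)=p(Z_k)$, the
edges entering $Z_k$ are at their upper bounds, and those leaving $Z_k$ are at
their lower bounds. In particular, for $e\in F$,
\begin{equation}\label{value}
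 x(e)=\begin{cases}
 g^{\gamma_k}(e)&\text{if $e$ is frozen in phase $k$ and enters $Z_k$},\\
 f(e)&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{lemma}\label{fracopt}
The vector $x$ is a fractional $F$-dec-min element of $Q$.
\end{lemma}

\begin{proof}
Regard the stop as a last phase with level $f_0$. Let $x'\in Q$ differ from $x$
on $F$. Then $x'$ is not in the final polyhedron. Let $k$ be the first phase
with $x'\notin P[\gamma_k]$. By \eqref{slack}, $x'$ agrees with $x$ on the
edges frozen before phase $k$. Let $\lambda$ be the largest value $x'(e)$ over
the active edges with $x'(e)>g^{\gamma_k}(e)$. Then $\lambda>\gamma_k$. An
active edge with $x(e)\ge\lambda$ or $x'(e)>\lambda$ has
$g^{\gamma_k}(e)=f(e)$ and $x(e)=x'(e)=f(e)$. So $x$ and $x'$ have the same
components above $\lambda$ on $F$, while $x'$ has more components equal to
$\lambda$.
\end{proof}

\subsection{Proximity}

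Proximity bounds of the following kind are standard for separable convex
minimization \cite{HS,MT04}. We include a proof of the form that we need.

\begin{lemma}\label{prox}
Every integral $F$-dec-min element $z$ satisfies $|z(e)-x(e)|\le m$ for all
$e\in F$.
\end{lemma}

\begin{proof}
Let $\pi$ be as in Theorem~\ref{MAIN}, and put
$\pi':=\sum_kM^{\gamma_k}\chi_{Z_k}$. The sets $Z_k$ form a chain, so
$\psi_x\in B_{\pi'}$. If $e\in F$ is frozen in phase $k$ and enters $Z_k$, then
$M^{\gamma_k}\le\Delta\pi'(e)<M^{\gamma_k+1}$. All other edges of $F$ have
$\Delta\pi'(e)\le0$. By \eqref{value} and the sentence preceding it, $x$ fits
$\pi'$.

\begin{claim}\label{subst}
If $y\in B_\pi$, $y'\in B_{\pi'}$ and $S=\{v:\pi(v)-\pi'(v)>c\}$, then
$\widetilde y(S)\le\widetilde y'(S)$.
\end{claim}

\begin{proof}
If $\widetilde y(U)=p(U)$ and $p(R)$ is finite, then
\[
 \widetilde y(U-R)\le p(U)-p(U\cap R)\le p(U\cup R)-p(R),
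\]
and likewise for $y'$. Let $c_1>\dots>c_j$ be the values of $\pi$. Put
$U_i:=\{v:\pi(v)\ge c_i\}$, $W_i:=\{v:\pi'(v)\ge c_i-c\}$ and
$U_0=W_0:=\emptyset$. The sets $U_i-(U_{i-1}\cup W_i)$ partition $S$, and the
sets $W_i-(W_{i-1}\cup U_{i-1})$ partition $V-S$. Therefore
\begin{align*}
 \widetilde y(S)&\le\sum_i\,[p(U_i\cup W_i)-p(U_{i-1}\cup W_i)],\\
 \widetilde y'(V-S)&\le\sum_i\,[p(U_{i-1}\cup W_i)-p(U_{i-1}\cup W_{i-1})].
\end{align*}
The sum of the right-hand sides telescopes to $p(V)=0$, and
$\widetilde y'(V-S)=-\widetilde y'(S)$.
\end{proof}

By \eqref{fit}, an edge $e\in F$ with $z(e)>x(e)+1$ has
$\Delta\pi(e)>\Delta\pi'(e)$, and an edge $e\notin F$ with $z(e)>x(e)$ has
$\Delta\pi(e)\ge\Delta\pi'(e)$. The same holds with $(z,\pi)$ and $(x,\pi')$
interchanged. For a set $S$ as in the claim,
\[
 \varrho_{z-x}(S)+\delta_{x-z}(S)\le0 .
\]
Edges entering $S$ have $\Delta\pi>\Delta\pi'$, and edges leaving $S$ have
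$\Delta\pi<\Delta\pi'$. So each edge of $F$ contributes at least $-1$ to this
sum, and each other edge contributes at least $0$. If $e\in F$ and
$|z(e)-x(e)|>1$, then $e$ contributes $|z(e)-x(e)|$ for a suitable $c$. Hence
$|z(e)-x(e)|\le m-1$ in this case.
\end{proof}

\section{Algorithm for computing the levels}\label{search}

\begin{theorem}\label{fractime}
All phases of Section~{\rm\ref{lowering}} can be carried out in strongly
polynomial time with $O(n\log n\,\log^2(n+m))$ calls in expectation.
\end{theorem}

The analysis draws on three known ideas. Sets of nearly zero slack behave like
a lattice, which underlies the strongly polynomial minimization of submodular
functions \cite{IFF}. A random order has few records, as in randomized search
trees \cite{SA}. Work can be charged to the smaller half of a split, as in
\cite{Hop}.

\subsection{The search}

Fix a phase $k$ and write $\gamma:=\gamma_k$. The numbers $f(e)$ and $g(e)$ for
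$e\in F$ are the {\bf breakpoints}. With $O(\log(m+1))$ calls we find the
largest breakpoint $a$ for which $P[a]$ is empty. Let $a'$ be the smaller of
$\gamma_{k-1}$ and the next breakpoint, so that $a<\gamma\le a'$. An active
edge is {\bf moving} if $f(e)\le a$ and $g(e)\ge a'$. Let $b(Z)\le m$ be the
number of moving edges entering $Z$. Then
\begin{equation}\label{linear}
 s_t(Z)=s_{a'}(Z)-(a'-t)\,b(Z)\qquad(a\le t\le a').
\end{equation}

Let $t\in[\gamma,a']$, and let $d$ be a common denominator of $t$ and the
bounds of the frozen edges. A set is violated at level $t-1/((m+1)d)$ exactly
when $s_t(Z)=0$ and $b(Z)>0$. So one call decides whether $\gamma=t$, and if so
it supplies the set $Z$ needed in the phase. We take for $Z$ the smallest
minimizer, obtained by adding a small multiple of $|Z|$, and we choose $uv$ by
a fixed rule. Consequently, the numbers $\gamma_k$ and the sets $Z_k$ do not
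depend on how we search for them, and the analysis may refer to later phases.

We first test whether $\gamma=a'$. From now on, assume that $\gamma<a'$.

At the very beginning of the algorithm we choose a uniformly random order of
$F$, which is kept for all phases. Put $N:=7nm^2$. The search maintains a
number $\tau\in[a,\gamma]$, initially $a$, and repeats the following
{\bf round}.

\begin{enumerate}
\item Compute $\nu:=-\min s_\tau$. If $\nu=0$, return $\gamma=\tau$. Otherwise
put $\eps:=\nu/(mN)$.

\item By binary search among the numbers $\min\{a',\tau+j\eps\}$ for
$1\le j\le mN$, find $\alpha$ with $\alpha-\eps<\gamma\le\alpha\le a'$.

\item List the moving edges in the random order. By binary search, find the
shortest initial segment of the list such that $P[\alpha]$ becomes empty when
the upper bounds in this segment are lowered to $\alpha-3m\eps$. The last edge
$e=uv$ of the segment is the {\bf pivot}.

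\item Let $C\subset C'$ be the consecutive members of ${\cal C}$ with
$u,v\in C'-C$. Among the sets $Z$ with $C+v\subseteq Z\subseteq C'-u$, find
minimizers $W$, $X$, $Y$ of the three functions
\[
 s_\alpha(Z),\qquad s_\alpha(Z)+4m\eps|Z|,\qquad s_\alpha(Z)-4m\eps|Z|,
\]
respectively. With $\theta(Z):=\alpha-s_\alpha(Z)/b(Z)$, put
\[
 \tau:=\max\{\alpha-\eps,\ \theta(W),\ \theta(X),\ \theta(Y)\}.
\]
\end{enumerate}

We check that the steps are well defined. Since $s_\gamma\ge0$, and some set
has $s_\gamma(Z)=0$ and $b(Z)>0$, equation \eqref{linear} gives
$\gamma-\tau\le\nu\le m(\gamma-\tau)$. The first inequality justifies Steps 1
and~2. The second gives, for the value of $\tau$ at the start of the round,
\begin{equation}\label{zoom}
 N\eps\le\gamma-\tau\le\gamma-a .
\end{equation}
Hence $a<\alpha-3m\eps<\gamma$. So the lowered bounds in Step~3 are at least
$f$, and lowering all of them makes the polyhedron empty.

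The pivot enters a set $Z$ that is violated after the lowering. Then
$(Z\cap C')\cup C$ has finite slack, and so do $W$, $X$ and $Y$. The pivot
enters these sets, so $b\ge1$ on them. By \eqref{linear}, $\theta(Z)$ does not
depend on $\alpha$, and
\begin{equation}\label{root}
 0\le\gamma-\theta(Z)=s_\gamma(Z)/b(Z)\le s_\alpha(Z).
\end{equation}
Thus $\tau$ increases and stays at most $\gamma$. After the round we have
$\gamma-\tau\le\eps$. By \eqref{zoom}, $\eps$ decreases by a factor of at least
$N$ from one round to the next. A round takes $O(\log(n+m))$ calls. In what
follows we count only the rounds that get past Step~1.

\subsection{Pivots and records}

Let $F^\circ:=\{e\in F:f(e)<x(e)<g(e)\}$. By \eqref{value}, an edge
$e\in F^\circ$ is frozen in a phase $j$ with $\gamma_j=x(e)$, and it enters
$Z_j$. Denote this set by $Z_e$, and the function $s_{\gamma_j}$ of that phase
by $s^e$. Then $s^e\ge0$ and $s^e(Z_e)=0$.

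Consider a round in which $e\in F^\circ$ is active. Between $P[\alpha]$ and the
moment when $e$ is frozen, each upper bound on $F$ drops by at most
$\alpha-x(e)$. Therefore
\begin{equation}\label{compare}
 s^e\le s_\alpha\le s^e+m(\alpha-x(e)).
\end{equation}
On the other hand, $x\in P[\alpha]$, so \eqref{slack} gives, for every moving
edge $e'$,
\begin{equation}\label{far}
 s_\alpha(Z)\ge\alpha-x(e')\quad\text{whenever $e'$ enters $Z$.}
\end{equation}

An edge $e\in F^\circ$ is a {\bf record at} $t$ if $x(e)\le t$ and $e$ comes
first in the random order among the edges $e'\in F^\circ$ with
$x(e)\le x(e')\le t$. Let $R$ be the largest number of records at any of the
levels $\gamma_k$.

\begin{claim}\label{records}
The expectation of $R$ is at most $\log_2(n(m+1))$.
\end{claim}

\begin{proof}
Fix $k$ and list the edges of $F^\circ$ with $x(e)\le\gamma_k$ by decreasing
$x(e)$. This list does not depend on the random order. A record at $\gamma_k$
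precedes, in the random order, all edges listed before it. For the $i$-th edge
this happens with probability $1/i$, and these events are independent. If
$R_k$ is the number of records at $\gamma_k$, then
${\bf E}\,2^{R_k}\le\prod_{i\le m}(1+1/i)=m+1$. Hence
${\bf E}\,2^R\le n(m+1)$, and Jensen's inequality applies.
\end{proof}

A round is {\bf bad} if some record $e$ at $\gamma$ satisfies
$\eps<\gamma-x(e)\le3m^2\eps$, and it is {\bf good} otherwise. Since $N>3m^2$,
a record makes at most one round of a phase bad. So a phase has at most $R$
bad rounds.

\begin{claim}\label{pivot}
The pivot $e$ of a good round is a record at $\gamma$, and
$\gamma-x(e)\le\eps$.
\end{claim}

\begin{proof}
Let $E:=\{e\in F^\circ:\ \gamma-3m^2\eps\le x(e)\le\gamma\}$. By \eqref{zoom},
this range of values lies in the open interval $(a,a')$, which contains no
breakpoint. The edges of $E$ are still active, since the earlier phases have
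levels at least $a'$. So they are moving. Conversely, a moving edge whose
$x$-value lies in this range belongs to $E$. In particular, $E$ contains the
edge used to define $Z_k$ and is non-empty.

Let $e$ be the first edge of $E$ in the random order. It is a record at
$\gamma$, so $\gamma-x(e)\le\eps$ because the round is good. By
\eqref{compare}, $s_\alpha(Z_e)\le2m\eps$. Hence $Z_e$ becomes violated when
the bound of $e$ is lowered by $3m\eps$.

Every moving edge $e'$ has $x(e')\le\gamma$. If $e'$ precedes $e$, then
$e'\notin E$, and so $x(e')<\gamma-3m^2\eps$. By \eqref{far}, all sets entered
by $e'$ have slack more than $3m^2\eps$. Lowering the bounds of all these edges
reduces a slack by at most $3m^2\eps$, and thus violates no set. Therefore $e$
is the pivot.
\end{proof}

\subsection{Counting the rounds}

Fix an edge $e=uv$ that is the pivot of some good round. Let $K_e$ be the class
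containing $u$ and $v$ in the first phase in which this happens, and put
\[
 \kappa(e):=\min\{|K_e\cap Z_e|,\ |K_e-Z_e|\}.
\]
A good round with pivot $e$ is {\bf late} if it is not the first good round
with pivot $e$ in its phase. The next lemma is the key step. It bounds the late
rounds of $e$ over all phases together.

\begin{lemma}\label{late}
The number of late rounds with pivot $e$ is at most $\kappa(e)$ plus the number
of phases in which they occur.
\end{lemma}

\begin{proof}
Consider any good round with pivot $e$. The set $Z_e$ belongs to the final
chain and is entered by $e$, so $C+v\subseteq Z_e\subseteq C'-u$. Claim
\ref{pivot} gives $\alpha-x(e)\le2\eps$. By \eqref{compare},
\begin{equation}\label{close}
 s^e\le s_\alpha\le s^e+2m\eps .
\end{equation}
Comparing $X$ and $Y$ with $Z_e$ in Step~4, we obtain
\begin{equation}\label{small}
 s_\alpha(X),\ s_\alpha(Y)\ \le\ 2m\eps+4mn\eps\ \le\ 6mn\eps .
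\end{equation}

\begin{claim}\label{between}
If $C+v\subseteq Z\subseteq C'-u$ and $s^e(Z)<2m\eps$, then
$X\subseteq Z\subseteq Y$.
\end{claim}

\begin{proof}
As $s^e$ is non-negative and submodular, $s^e(X\cap Z)\le s^e(X)+s^e(Z)$. By
\eqref{close}, $s_\alpha(X\cap Z)<s_\alpha(X)+4m\eps$. If $X\cap Z$ were a
proper subset of $X$, this would contradict the choice of $X$. In the same way
$s_\alpha(Y\cup Z)<s_\alpha(Y)+4m\eps$, and hence $Y\cup Z=Y$.
\end{proof}

Number the late rounds with pivot $e$ in chronological order, and denote their
data by $\eps_i$, $X_i$, $Y_i$.

\begin{claim}\label{scale}
If $i<j$, then $\eps_j\le m\eps_i/N$.
\end{claim}

\begin{proof}
Within a phase we even have $\eps_j\le\eps_i/N$. Suppose that round $i$ belongs
to an earlier phase, of level $\gamma'$. Since round $j$ is late, it is
preceded in its own phase by a good round with pivot $e$. Let $\alpha$ and $W$
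belong to that round, and let $\gamma$ be the level of that phase. By
\eqref{zoom}, \eqref{root}, the choice of $W$, and \eqref{compare},
\[
 N\eps_j\le\gamma-\theta(W)\le s_\alpha(W)\le s_\alpha(Z_e)
 \le m(\alpha-x(e)).
\]
Now $\alpha\le\gamma'$, and $\gamma'-x(e)\le\eps_i$ by Claim~\ref{pivot}.
\end{proof}

Let $i<j$. By \eqref{close}, \eqref{small} and Claim~\ref{scale}, both
$s^e(X_j)$ and $s^e(Y_j)$ are at most $6m^2n\eps_i/N<2m\eps_i$. The chain only
gains members, so $X_j$ and $Y_j$ lie between the sets $C+v$ and $C'-u$ of
round $i$. Claim~\ref{between}, applied to these two sets and to $Z_e$, yields
\[
 X_1\subseteq X_2\subseteq\cdots\subseteq Z_e
 \subseteq\cdots\subseteq Y_2\subseteq Y_1 .
\]

Suppose that rounds $i<j$ belong to the same phase, of level $\gamma$. After
round $i$ we have $\tau\ge\theta(X_i)$. So \eqref{zoom}, \eqref{root} and
\eqref{small} give
\[
 \gamma-\theta(X_i)\ \ge\ N\eps_j\ >\ 6mn\eps_j\ \ge\ \gamma-\theta(X_j).
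\]
Thus $X_i\ne X_j$, and similarly $Y_i\ne Y_j$.

Finally, $Z_e-X_1\subseteq K_e\cap Z_e$ and $Y_1-Z_e\subseteq K_e-Z_e$. Hence
at most $\kappa(e)$ pairs of consecutive late rounds lie in a common phase.
\end{proof}

\begin{lemma}\label{sum}
The sum of $\kappa(e)$ over the edges that are pivots of good rounds is at most
$Rn\log_2n$.
\end{lemma}

\begin{proof}
Let $I_e$ be the interval of phases that begins with the first phase in which
$e$ is the pivot of a good round and ends with the phase that freezes $e$. By
Claim~\ref{pivot}, $e$ is a record at the level of the first of these phases.
It remains a record at all lower levels down to $x(e)$. So every phase lies in
at most $R$ of the intervals. Consequently, the intervals can be divided into
$R$ families, each consisting of pairwise disjoint intervals.

Charge $\kappa(e)$ to the nodes of the smaller of $K_e\cap Z_e$ and $K_e-Z_e$,
one unit to each. The class of such a node is $K_e$ at the beginning of $I_e$,
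and it has at most $|K_e|/2$ elements at the end of $I_e$. Within one family, a
node is therefore charged at most $\log_2n$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fractime}]
A phase has at most $R$ bad rounds, and its good rounds have at most $R$
distinct pivots. By Lemmas \ref{late} and \ref{sum}, the total number of rounds
is at most
\[
 3Rn+Rn\log_2n .
\]
(Termination is included in this count, since the estimates apply to any
finite initial part of the run.) Each round takes $O(\log(n+m))$ calls, and so
does the remaining work of each phase. Claim~\ref{records} gives the bound on
the expectation.

As $R\le m$, the number of arithmetic operations is polynomial in $n+|A|$ for
every order of $F$. By \eqref{linear}, the common denominator of the levels
$\gamma_k$ grows by a factor of at most $m$ per phase. Within a phase, the
common denominator of the numbers used grows by a factor polynomial in $n+m$
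per round. Hence all numbers have polynomial size.
\end{proof}

\section{Proofs of the bounds on the number of calls}\label{final}

It remains to pass from a description to an actual base-flow.

\begin{lemma}\label{element}
Let $B'$ be a face of $B$. An element of a non-empty polyhedron $Q(f',g';B')$
can be found with $2n$ calls and network flow computations. It can be chosen
integral if the bounds are integral.
\end{lemma}

\begin{proof}
Add a copy $v'$ of each node $v$, and an edge $vv'$ with bounds
$(-\infty,+\infty)$. Require net in-flow zero at the original nodes, and impose
$B'$ on the copies. The new edge $vv'$ then carries the former net in-flow of
$v$.

Treat the new edges one by one. By Theorem~\ref{feas}, the values that the
current edge can take form an interval. Its ends are obtained by minimizing the
slack, with the term of this edge omitted, over the sets that the edge enters
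and over those that it leaves. Each of these minimizations is a call. Indeed,
minimizing the cut function over the original nodes leaves a submodular
function $q$ on the copies, which can be evaluated by a minimum cut
computation. Fix the edge at a point of the interval, integral if the bounds
are integral. At the end all net in-flows are known, and a network flow
computation finishes the job.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ALG}]
By Theorem~\ref{fractime} and Lemmas \ref{fracopt} and \ref{element}, we can
compute a fractional $F$-dec-min element $x$ within the stated bound. Let
$\Lambda$ be the set of integers at distance at most $m$ from some $x(e)$ with
$e\in F$. Then $|\Lambda|\le m(2m+1)$.

Now run the construction of Section~\ref{descr}. By Remark~\ref{calls} and
Lemma~\ref{prox}, every $\beta_k$ belongs to $\Lambda$. So $\beta_k$ is the
least $t\in\Lambda$ for which $Q_{k-1}[t]$ is non-empty, and binary search
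finds it with $O(\log(m+1))$ calls. By \eqref{total}, the whole construction
takes $O(n\log(m+1))$ calls. It delivers the sets $S_i$, the labels
$\lambda_i$, and the face and the box of $Q_\pi$. The powers of $M$ are never
computed. Finally, Lemma~\ref{element} gives an integral element of $Q_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LOW}]
Let $D$ be a star with $n-1$ edges leaving the centre. Let $F=A$, $f=0$ and
$g=U$. Let $B=\{y\}$, where the values of $y$ at the leaves are independent and
uniform in $\{0,\dots,U\}$. The only element of $Q$ determines $y$.

A call returns a set $Z$ and the integer $\widetilde y(Z)$, so it has at most
$2^n(2nU+1)$ possible answers. Once the random choices of the algorithm are
fixed, it is a decision tree that separates $(U+1)^{n-1}$ equally likely
inputs. The average depth of such a tree is at least
\[
 \frac{(n-1)\log(U+1)}{\log\bigl(2^n(2nU+1)\bigr)},
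\]
which exceeds $n-2$ when $U$ is large. Averaging over the random choices, we
find an input with the required expected number of calls.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EG} J. Edmonds and R. Giles,
A min-max relation for submodular functions on graphs,
Annals of Discrete Mathematics 1 (1977), 185--204.

\bibitem{EN} A. Ene and H. L. Nguyen,
A faster strongly polynomial time algorithm for submodular function
minimization, arXiv:2610.25403 (2026).

\bibitem{Fra} A. Frank,
Finding feasible vectors of Edmonds--Giles polyhedra,
Journal of Combinatorial Theory, Ser.~B 36 (1984), 221--239.

\bibitem{FMbase} A. Frank and K. Murota,
Decreasing minimization on M-convex sets, arXiv:2007.09616 (background and
structures) and arXiv:2007.09618 (algorithms and applications).

\bibitem{FMnet} A. Frank and K. Murota,
Fair integral network flows, arXiv:1907.02673.

\bibitem{FMsub} A. Frank and K. Murota,
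Fair integral submodular flows, arXiv:2012.07325.

\bibitem{Fuj80} S. Fujishige,
Lexicographically optimal base of a polymatroid with respect to a weight
vector, Mathematics of Operations Research 5 (1980), 186--196.

\bibitem{FujBook} S. Fujishige,
Submodular Functions and Optimization, 2nd ed., Elsevier, 2005.

\bibitem{GGJ} M. X. Goemans, S. Gupta and P. Jaillet,
Discrete Newton's algorithm for parametric submodular function minimization,
Proceedings of IPCO 2017.

\bibitem{GZ} S. Gupta and A. Zhu,
Faster parametric submodular function minimization by exploiting duality,
arXiv:2603.08672 (2026).

\bibitem{HS} D. S. Hochbaum and J. G. Shanthikumar,
Convex separable optimization is not much harder than linear optimization,
Journal of the ACM 37 (1990), 843--862.

\bibitem{Hop} J. Hopcroft,
An $n\log n$ algorithm for minimizing states in a finite automaton,
in: Theory of Machines and Computations, Academic Press, 1971.

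\bibitem{IFF} S. Iwata, L. Fleischer and S. Fujishige,
A combinatorial strongly polynomial algorithm for minimizing submodular
functions, Journal of the ACM 48 (2001), 761--777.

\bibitem{JS} A. J\"uttner and E. Szab\'o,
Balanced submodular flows, arXiv:2308.12404 (2023).

\bibitem{KS} V. Kolmogorov and A. Shioura,
New algorithms for convex cost tension problem with application to computer
vision, Discrete Optimization 6 (2009), 378--393.

\bibitem{Meg} N. Megiddo,
Optimal flows in networks with multiple sources and sinks,
Mathematical Programming 7 (1974), 97--107.

\bibitem{MT04} K. Murota and A. Tamura,
Proximity theorems of discrete convex functions,
Mathematical Programming 99 (2004), 539--562.

\bibitem{MT25} K. Murota and A. Tamura,
Two proofs of a structural theorem of decreasing minimization on integrally
convex sets, arXiv:2501.06463 (2025).

\bibitem{SA} R. Seidel and C. R. Aragon,
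Randomized search trees, Algorithmica 16 (1996), 464--497.

\end{thebibliography}

\end{document}
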